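\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Univ}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\PP}{(\mathrm{P})}
\newcommand{\defbold}{\textbf}

\title[Classifying closed groups with property $\PP$]{A short proof of the classification of closed groups with Tits' independence property $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group actions on trees, local action diagrams, permutation groups}
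\subjclass[2020]{20E08, 22D05, 20B07}

\begin{document}

\begin{abstract}
C.~D.~Reid and S.~M.~Smith proved that closed groups of tree automorphisms with Tits' independence property $\PP$ are classified by their local action diagrams. We give a short, self-contained proof of their theorem, for trees of arbitrary degree and with inversions allowed. The proof rests on a normal form: after choosing a root, one can recolour every vertex independently so that the tree becomes a fixed tree of words. This one step shows that the universal group of a diagram is unique, has the right orbits and has the right local actions.
\end{abstract}

\maketitle

\section{Introduction}

Many groups acting on trees are best described by how a vertex stabiliser permutes the arcs at that vertex. This point of view goes back to Jacques Tits \cite{Tits}, whose independence property $\PP$ is a source of simple groups. Marc Burger and Shahar Mozes \cite{BM} built groups with $\PP$ on regular trees from a single permutation group, and Simon Smith \cite{Smith} did so on biregular trees from two. Colin Reid and Smith \cite{RS} then classified all \defbold{$\PP$-closed} groups, that is, all closed groups of tree automorphisms with property $\PP$. Their invariant is the following.

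\begin{defn}[{\cite[Definition~3.1]{RS}}]
A \defbold{local action diagram} is a triple $\Delta=(\Gamma,(X_a),(G(v)))$ in which:
\begin{itemize}
\item $\Gamma$ is a connected graph;
\item the $X_a$ are pairwise disjoint nonempty sets of \defbold{colours}, indexed by the arcs $a$ of $\Gamma$;
\item for each vertex $v$, the group $G(v)$ is a closed group of permutations of $X_v:=\bigsqcup_{o(a)=v}X_a$ whose orbits are the sets $X_a$ with $o(a)=v$.
\end{itemize}
\end{defn}

Every group $G$ of automorphisms of a tree $T$ has a diagram $\Delta(T,G)$, and every diagram $\Delta$ has a universal group $\Univ(\Delta)$ acting on a tree. Both constructions are recalled below. We prove the main theorem of \cite{RS} in the following form, which combines Theorems~3.3 and~3.10 there.

\begin{thm}[Reid--Smith; see Section~\ref{sec:main}]\label{thm:main}
The assignments $(T,G)\mapsto\Delta(T,G)$ and $\Delta\mapsto\Univ(\Delta)$ induce mutually inverse bijections between conjugacy classes of $\PP$-closed actions on trees and isomorphism classes of local action diagrams. Moreover, for any tree $T$ and any $G\le\Aut(T)$, the universal group of $\Delta(T,G)$ is conjugate to the smallest $\PP$-closed subgroup of $\Aut(T)$ containing $G$.
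\end{thm}

The universal group is defined using an auxiliary coloured tree, called a $\Delta$-tree. The main difficulty is that two $\Delta$-trees need not admit a colour-preserving isomorphism. Most of the proof in \cite{RS} consists of three constructions of isomorphisms on larger and larger balls, in which each choice depends on the previous ones. The first compares the underlying trees \cite[Lemma~3.5]{RS}, the second produces elements of the universal group \cite[Theorem~3.9]{RS}, and the third conjugates one universal group to another \cite[Theorem~3.12]{RS}. Florian Lehner, Christian Lindorfer, R\"ognvaldur M\"oller and Wolfgang Woess \cite{LLMW} recover these groups within their much more general theory of graphs of group actions. They prove a uniqueness theorem for auxiliary graphs called scaffoldings, and treat inversions by subdivision.

We replace all three constructions by one change of colouring (Lemma~\ref{lem:normal}). In outline:

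{\it
\begin{enumerate}
\item Permuting the colours at a vertex by an element of the local group does not change the universal group, and imposes no condition at any other vertex.
\item Each vertex other than a chosen root has just one arc pointing to the root. Since colour sets are orbits, all these arcs can be given standard colours simultaneously.
\item The tree is now a standard tree of words. The root was arbitrary, and so is the permutation of the colours there. This gives uniqueness, the orbits and the local actions together.
\end{enumerate}
}

\noindent No choice in this argument depends on another, and inversions need no separate treatment. We also work directly with Tits' definition of $\PP$, so the theory of $(\mathrm{P}_k)$-closures is not needed.

Several ingredients come from earlier work. Diagrams, $\Delta$-trees and universal groups are defined as in \cite{RS}. Our tree of words is the tree of coloured paths in \cite[Lemma~3.5]{RS}, with a uniform choice of the reverse colours that are left arbitrary there; Bianca Marchionna \cite{Mar} uses such words to count geodesics. Corollary~\ref{cor:extend} is the analogue of a familiar fact about Burger--Mozes colourings (see \cite[Lemma~4.3]{GGT}), and the recolouring resembles the normalisation of voltages along a spanning tree \cite{GT}. Proposition~\ref{prop:closure} merges the argument of \cite[Theorem~3.10]{RS} with the edge-splitting argument of \cite[\S2.4]{RS}, which builds on work of Banks, Elder and Willis \cite{BEW}; we claim no new idea for that step. None of these results is assumed in our proof.

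Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} contains the proof.

\section{Preliminaries}\label{sec:prelim}

We set out our conventions on graphs and groups in \S\ref{sec:graphs}, and recall the diagram of an action in \S\ref{sec:diagram}.

\subsection{Graphs, closed groups and property $\PP$}\label{sec:graphs}

A \defbold{graph} $\Gamma$ has a nonempty vertex set $V\Gamma$, an arc set $A\Gamma$, an origin map $o:A\Gamma\to V\Gamma$ and an involution $a\mapsto\ol a$ of $A\Gamma$, which may have fixed points. We put $t(a)=o(\ol a)$. Homomorphisms commute with origin and reversal. A \defbold{tree} is a connected graph without loops, multiple edges or cycles; its degrees may be any cardinals. We write $B_1(x)$ for the subtree spanned by a vertex $x$ and its neighbours.

An action on a tree $T$ is identified with its image $G\le\Aut(T)$. Two actions $(T,G)$ and $(T',G')$ are \defbold{conjugate} if $fGf\inv=G'$ for some isomorphism $f:T\to T'$. The groups $\Sym(X)$ and $\Aut(T)\le\Sym(VT)$ carry the permutation topology. Thus $g$ lies in the closure of a subgroup $H$ exactly when, on each finite set, $g$ agrees with some element of $H$. In particular, $H$ and its closure have the same orbits.

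Let $Q$ be a nonempty simple path in $T$, finite or infinite. The \defbold{branch} $T_x$ at $x\in VQ$ is the set of vertices of $T$ whose closest vertex on $Q$ is $x$. The branches partition $VT$, and each is preserved by the pointwise stabiliser $G_{(Q)}$. The group $G$ has \defbold{property $\PP$} if, for every such $Q$ and every family $(g_x)_{x\in VQ}$ in $G_{(Q)}$, some $g\in G$ agrees with $g_x$ on $T_x$ for all $x\in VQ$.

\subsection{The diagram of an action}\label{sec:diagram}

An \defbold{isomorphism} of diagrams $\Delta\to\Delta'$ consists of a graph isomorphism $\theta:\Gamma\to\Gamma'$ and bijections $\theta_v:X_v\to X'_{\theta(v)}$ such that $\theta_v(X_a)=X'_{\theta(a)}$ whenever $o(a)=v$, and $\theta_vG(v)\theta_v\inv=G'(\theta(v))$.

Given $G\le\Aut(T)$, let $\pi:T\to\Gamma=G\backslash T$ be the quotient map and choose a vertex $v^*\in\pi\inv(v)$ for each $v\in V\Gamma$. Put $X_v=o\inv(v^*)$, and let $G(v)$ be the closure of the group induced on $X_v$ by the stabiliser $G_{v^*}$. For $o(a)=v$ put $X_a=X_v\cap\pi\inv(a)$. This set is nonempty, since any arc over $a$ can be translated to start at $v^*$. It is a single orbit of $G_{v^*}$, and hence of $G(v)$, since an element of $G$ taking one of its arcs to another fixes $v^*$. We have thus defined a local action diagram $\Delta(T,G)$.

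If $v^*$ is replaced by $gv^*$, then $g$ identifies the old data at $v$ with the new. So the isomorphism class of $\Delta(T,G)$ does not depend on the choices, and it is unchanged by conjugating the action.

\section{Classifying $\PP$-closed groups}\label{sec:main}

We define universal groups in \S\ref{sec:universal} and establish the normal form in \S\ref{sec:normal}. In \S\ref{sec:closure} we identify the universal group of $\Delta(T,G)$ and deduce Theorem~\ref{thm:main}. Until \S\ref{sec:closure}, the diagram $\Delta=(\Gamma,(X_a),(G(v)))$ is arbitrary and fixed.

\subsection{Universal groups}\label{sec:universal}

\begin{defn}
A \defbold{$\Delta$-tree} $\bT=(T,\pi,\cL)$ consists of a tree $T$, a graph homomorphism $\pi:T\to\Gamma$ and, for each $x\in VT$, a bijection $\cL_x:o\inv(x)\to X_{\pi(x)}$ such that $\cL_x(e)\in X_{\pi(e)}$ for all $e\in o\inv(x)$. We call $\cL_x(e)$ the \defbold{colour} of $e$.
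\end{defn}

Since the colour sets are nonempty, $\pi$ maps $o\inv(x)$ onto $o\inv(\pi(x))$. As $\Gamma$ is connected, $\pi$ is therefore surjective on vertices and arcs.

\begin{defn}
Let $\bT=(T,\pi,\cL)$ and $\bT'=(T',\pi',\cL')$ be $\Delta$-trees. An isomorphism $f:T\to T'$ is \defbold{legal} if $\pi'f=\pi$ and, for every $x\in VT$, the permutation
\[
\sigma_x(f):=\cL'_{f(x)}\circ f\circ\cL_x\inv
\]
of $X_{\pi(x)}$ belongs to $G(\pi(x))$. The \defbold{universal group} $\Univ(\bT)$ is the set of legal isomorphisms from $\bT$ to itself.
\end{defn}

The identity $\sigma_x(f'f)=\sigma_{f(x)}(f')\sigma_x(f)$ shows that composites and inverses of legal isomorphisms are legal. Hence $\Univ(\bT)$ is a group, and a legal isomorphism $\bT\to\bT'$ conjugates $\Univ(\bT)$ to $\Univ(\bT')$.

\begin{lem}\label{lem:closed}
For every $\Delta$-tree $\bT$, the group $U=\Univ(\bT)$ is $\PP$-closed.
\end{lem}

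\begin{proof}
An automorphism $g$ in the closure of $U$ agrees with an element of $U$ on each finite subtree. So $\pi g=\pi$, and each $\sigma_x(g)$ lies in the closure of $G(\pi(x))$. The latter group is closed, so $g\in U$.

Given a path $Q$ and a family $(g_x)_{x\in VQ}$ in $U_{(Q)}$, let $g$ act as $g_x$ on each branch $T_x$. Every edge lies in $Q$ or within a branch, so $g$ is an automorphism fixing $Q$. If $y\in T_x$, then all vertices of $B_1(y)$ lie in $T_x\cup VQ$, so $g$ agrees with the legal automorphism $g_x$ on $B_1(y)$. Hence $g$ is legal.
\end{proof}

\subsection{A normal form for $\Delta$-trees}\label{sec:normal}

Choose a \defbold{base colour} $b_a\in X_a$ for every arc $a$ of $\Gamma$. For a colour $c\in X_a$, write
\[
t(c):=t(a)\qquad\text{and}\qquad \hat c:=b_{\ol a}\in X_{t(c)}.
\]

\begin{defn}
For $v\in V\Gamma$, the \defbold{word tree} $\bW_v$ has as its vertices the empty word $\varepsilon$ and all words $c_1\cdots c_n$ with
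\begin{equation}\label{eq:words}
c_1\in X_v,\qquad c_{i+1}\in X_{t(c_i)}\smallsetminus\{\hat c_i\}\quad(1\le i<n).
\end{equation}
Each nonempty word $wc$, with last letter $c$, is joined to $w$. The map to $\Gamma$ sends $\varepsilon$ to $v$ and $wc$ to $t(c)$. If $c\in X_a$, then the arc from $w$ to $wc$ has image $a$ and colour $c$, and its reverse has image $\ol a$ and colour $\hat c$.
\end{defn}

This is a $\Delta$-tree. Indeed, the arcs at $\varepsilon$ carry each colour in $X_v$ once. At $wc$, the arc to $w$ has colour $\hat c$, and the other arcs carry each remaining colour in $X_{t(c)}$ once. In particular, $\Delta$-trees exist.

\begin{lem}[Normal form]\label{lem:normal}
Let $\bT=(T,\pi,\cL)$ be a $\Delta$-tree, let $r\in VT$ lie over $v\in V\Gamma$, and let $g\in G(v)$. Then there is a legal isomorphism $f:\bT\to\bW_v$ with $f(r)=\varepsilon$ and $\sigma_r(f)=g$.
\end{lem}

\begin{proof}
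Put $g_r=g$. For a vertex $x\neq r$, let $e\in o\inv(x)$ be the arc pointing towards $r$. The colours $\cL_x(e)$ and $b_{\pi(e)}$ lie in the same $G(\pi(x))$-orbit $X_{\pi(e)}$, so we can choose $g_x\in G(\pi(x))$ taking the first to the second. Set
\[
\cM_x=g_x\cL_x\qquad(x\in VT).
\]
Each $g_x$ preserves the colour sets, so $(T,\pi,\cM)$ is again a $\Delta$-tree. In it, every arc pointing towards $r$ has a base colour. Thus if an arc pointing away from $r$ has $\cM$-colour $c$, then it ends over $t(c)$ and its reverse has $\cM$-colour $\hat c$.

Let $f(x)$ be the word of $\cM$-colours along the shortest path from $r$ to $x$. Such a path can begin with exactly one arc of each colour in $X_v$. After an arc of colour $c$, its continuations without backtracking correspond bijectively, by colour, to $X_{t(c)}\smallsetminus\{\hat c\}$. This is precisely the rule \eqref{eq:words}, so $f$ is an isomorphism from $T$ onto the tree of words, with $f(r)=\varepsilon$.

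An arc pointing away from $r$ with $\cM$-colour $c$ is sent to an arc from some $w$ to $wc$, and the reverses of these two arcs both have colour $\hat c$. So $f$ carries $\cM$ to the colouring of $\bW_v$. It also commutes with the maps to $\Gamma$, since $r$ and $\varepsilon$ both lie over $v$ and the colour of an arc determines its image. Finally, $\sigma_x(f)=\cM_x\cL_x\inv=g_x$ for every $x$, so $f$ is legal and $\sigma_r(f)=g$.
\end{proof}

\begin{cor}\label{cor:extend}
Let $x$ and $x'$ be vertices of $\Delta$-trees $\bT$ and $\bT'$, both lying over $v$, and let $g\in G(v)$. Then there is a legal isomorphism $h:\bT\to\bT'$ with $h(x)=x'$ and $\sigma_x(h)=g$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:normal} to $(\bT,x,g)$ and to $(\bT',x',1)$ to obtain $f$ and $f'$, and take $h=(f')\inv f$.
\end{proof}

Every $\Delta$-tree has a vertex over $v$, so any two $\Delta$-trees are legally isomorphic. The conjugacy class of the action $(T,\Univ(\bT))$ therefore depends only on $\Delta$. We denote it by $\Univ(\Delta)$.

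\begin{cor}\label{cor:diagram}
For every $\Delta$-tree $\bT=(T,\pi,\cL)$, the diagram of $U=\Univ(\bT)$ is isomorphic to $\Delta$.
\end{cor}

\begin{proof}
We use Corollary~\ref{cor:extend} with $\bT'=\bT$. It shows that $U$ is transitive on the vertices over $v$, for each $v\in V\Gamma$. If $e$ and $e'$ are arcs over $a$, then some $g\in G(o(a))$ takes the colour of $e$ to that of $e'$; applying the corollary to $o(e)$, $o(e')$ and $g$ gives an element of $U$ taking $e$ to $e'$. Since $\pi$ is surjective and $U$-invariant, it thus induces an isomorphism $U\backslash T\to\Gamma$.

Taking $x=x'=v^*$ shows that $\cL_{v^*}$ conjugates the group induced by $U_{v^*}$ on $o\inv(v^*)$ onto the whole of the closed group $G(v)$. The maps $\cL_{v^*}$ respect colour sets, so they complete the isomorphism of diagrams.
\end{proof}

\subsection{The $\PP$-closure and the correspondence}\label{sec:closure}

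\begin{prop}\label{prop:closure}
Let $T$ be a tree, let $G\le\Aut(T)$ and let $\Delta=\Delta(T,G)$. Then $T$ has the structure of a $\Delta$-tree $\bT$ such that $\Univ(\bT)$ is the smallest $\PP$-closed subgroup of $\Aut(T)$ containing $G$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{sec:diagram}. For each $x\in VT$ choose $k_x\in G$ with $k_xx=\pi(x)^*$, and let $\cL_x$ be the restriction of $k_x$ to $o\inv(x)$. Then $\bT=(T,\pi,\cL)$ is a $\Delta$-tree. For $g\in G$, the permutation $\sigma_x(g)$ is induced by $k_{gx}gk_x\inv\in G_{\pi(x)^*}$. Hence $G\le\Univ(\bT)$, and $\Univ(\bT)$ is $\PP$-closed by Lemma~\ref{lem:closed}.

Now let $H\ge G$ be $\PP$-closed and let $u\in\Univ(\bT)$. As $H$ is closed, to prove $u\in H$ it suffices to show that $u$ agrees with an element of $H$ on each finite subtree $S$. We use induction on $|VS|$.

Suppose first that $S\subseteq B_1(x)$ for some $x$, and put $v=\pi(x)$. By the definition of $G(v)$, some $g\in G_{v^*}$ agrees with $\sigma_x(u)$ on the finitely many colours of arcs from $x$ to vertices of $S$. Then $k_{ux}\inv gk_x\in G$ agrees with $u$ on $x$ and on these arcs, and hence on $S$.

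Otherwise $S$ contains a path of length three. Let $Q$ be its middle edge, with endpoints $x,y$ and branches $T_x,T_y$. The sets $(VS\cap T_x)\cup\{y\}$ and $(VS\cap T_y)\cup\{x\}$ span proper subtrees of $S$, so $u$ agrees on them with elements $h_x$ and $h_y$ of $H$ respectively. Then $h_x\inv h_y\in H_{(Q)}$. By $\PP$, some $h\in H$ is trivial on $T_x$ and agrees with $h_x\inv h_y$ on $T_y$. The element $h_xh$ agrees with $h_x$ on $T_x$ and with $h_y$ on $T_y$, and so with $u$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in \S\ref{sec:diagram} that $(T,G)\mapsto\Delta(T,G)$ is well defined on classes. In the other direction, $\Univ(\Delta)$ is $\PP$-closed by Lemma~\ref{lem:closed}. It depends only on the isomorphism class of $\Delta$, because composing $\pi$ and $\cL$ with an isomorphism $\Delta\to\Delta'$ turns a $\Delta$-tree into a $\Delta'$-tree with the same legal automorphisms.

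By Corollary~\ref{cor:diagram}, the diagram of $\Univ(\Delta)$ is isomorphic to $\Delta$. Proposition~\ref{prop:closure} gives the last assertion of the theorem, and in particular shows that $\Univ(\Delta(T,G))$ is the class of $(T,G)$ whenever $G$ is $\PP$-closed. The two assignments are therefore mutually inverse.
\end{proof}

\begin{ex}
Let $\Gamma$ have one vertex $v$ and one arc $a=\ol a$. Let $G(v)=F$ be a transitive subgroup of $\Sym(\{1,2,3\})$, and take $b_a=1$. Then $\bW_v$ is the $3$-regular tree of words over $\{1,2,3\}$ in which only the first letter may be $1$. The Burger--Mozes colouring of the $3$-regular tree, in which every arc has the same colour as its reverse, gives another $\Delta$-tree. No isomorphism between the two preserves colours, since $\bW_v$ has an arc of colour $2$ whose reverse has colour $1$. Lemma~\ref{lem:normal} nevertheless provides a legal isomorphism, so $\Univ(\bW_v)$ is conjugate to the Burger--Mozes group $U(F)$.
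\end{ex}

\begin{thebibliography}{9}

\bibitem{BEW} C.~Banks, M.~Elder and G.~A.~Willis, Simple groups of automorphisms of trees determined by their actions on finite subtrees, \emph{J. Group Theory} \textbf{18} (2015), 235--261.

\bibitem{BM} M.~Burger and Sh.~Mozes, Groups acting on trees: from local to global structure, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{92} (2000), 113--150.

\bibitem{GGT} A.~Garrido, Y.~Glasner and S.~Tornier, Automorphism groups of trees: generalities and prescribed local actions, arXiv:1602.03575.

\bibitem{GT} J.~L.~Gross and T.~W.~Tucker, \emph{Topological Graph Theory}, Wiley, New York, 1987.

\bibitem{LLMW} F.~Lehner, C.~Lindorfer, R.~G.~M\"oller and W.~Woess, Graphs of group actions and group actions on trees, arXiv:2603.29030.

\bibitem{Mar} B.~Marchionna, Double-coset zeta functions for groups acting on trees, arXiv:2409.01860.

\bibitem{RS} C.~D.~Reid and S.~M.~Smith, Groups acting on trees with Tits' independence property $\PP$, with an appendix by S.~Tornier, \emph{Math. Ann.} (2026), doi:10.1007/s00208-026-03412-w; arXiv:2002.11766.

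\bibitem{Smith} S.~M.~Smith, A product for permutation groups and topological groups, \emph{Duke Math. J.} \textbf{166} (2017), 2965--2999.

\bibitem{Tits} J.~Tits, Sur le groupe des automorphismes d'un arbre, in \emph{Essays on Topology and Related Topics (M\'emoires d\'edi\'es \`a Georges de Rham)}, Springer, 1970, 188--211.

\end{thebibliography}

\end{document}
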